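# Short proofs of Huang's theorems on resolving subcategories and Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang characterized resolving subcategories by the behaviour of resolution dimension in short exact sequences. He also characterized $n$-Gorenstein rings by a one-sided bound on any of five Gorenstein dimensions. We give short, independent proofs of both theorems. The first is a single induction using only kernels and one pullback. The second uses only classical homological algebra, and needs no closure property or approximation theorem for Gorenstein modules.

## 1. Introduction

### 1.1. The theorems

Let $\mathscr T$ be a class of objects in an abelian category $\mathscr A$, containing $0$ and closed under isomorphisms. The *$\mathscr T$-projective dimension* $d(M)$ is the least $n\ge0$ for which there is an exact sequence
$$0\to T_n\to\cdots\to T_0\to M\to0\qquad(T_j\in\mathscr T).$$
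If there is no such sequence, $d(M)=\infty$. We put $\infty\pm1=\infty$.

**Theorem A.** *Suppose that every object of $\mathscr A$ is a quotient of an object of $\mathscr T$. The following are equivalent.*

1. *$\mathscr T$ is closed under extensions and kernels of epimorphisms.*
2. *For every exact sequence $0\to A\to B\to C\to0$, the dimensions $a=d(A)$, $b=d(B)$, $c=d(C)$ satisfy:*
   - (i) *$b\le\max\{a,c\}$, with equality if $a+1\ne c$;*
   - (ii) *$a\le\max\{b,c-1\}$, with equality if $b\ne c$;*
   - (iii) *$c\le\max\{a+1,b\}$, with equality if $a\ne b$.*

If $\mathscr A$ has enough projectives and $\mathscr T$ contains them, the hypothesis holds and (1) says that $\mathscr T$ is resolving. Thus Theorem A contains [Hu, Theorem 1.1 = Theorem 3.2]. Applied to $\mathscr A^{op}$, it gives the coresolving version.

A left and right Noetherian ring is *$n$-Gorenstein* if its left and right self-injective dimensions are at most $n$.

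**Theorem B** ([Hu, Theorem 1.2]). *Let $R$ be left and right Noetherian and let $n\ge0$. The following are equivalent.*

1. *$R$ is $n$-Gorenstein.*
2. *Every left module has Gorenstein projective dimension at most $n$.*
3. *Every left module has Gorenstein injective dimension at most $n$.*
4. *Every left module has Gorenstein flat dimension at most $n$.*
5. *Every left module has strongly Gorenstein flat dimension at most $n$.*
6. *Every left module has projectively coresolved Gorenstein flat dimension at most $n$.*

*They are also equivalent to each of (2)–(6) for right modules.*

These are the two main theorems stated in the introduction of [Hu]. We do not discuss the additional two-sided conditions listed in its Section 4.

### 1.2. Previous proofs

**Theorem A.** The usual route starts from the Auslander–Bridger lemma [AB, Lemma 3.12], which says that $d(M)$ can be computed from any $\mathscr T$-resolution. It then builds a short exact sequence of resolutions. Huang uses this lemma, two results from his earlier work (including closure of $\{d\le n\}$ under summands), the horseshoe lemma, and three pullback diagrams. Sanders [Sa, Lemma 2.8] had followed the same route for finitely generated modules, with a weaker form of (iii). The recent treatment [GS, Corollary 5.4] also uses a short exact sequence of resolutions.

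The shortest self-contained argument I know is Šťovíček's [St, Proposition 2.3]. Using a pullback and a $3\times3$ diagram, he proves by joint induction the Auslander–Bridger lemma and the fact that $\{d\le n\}$ is resolving. Inequalities (ii) and (iii) then take a further step. Resolution dimension without projectives or closure under summands is treated in [Po, Appendix A], so the extra generality of Theorem A is not claimed as new.

**Theorem B.** The implications from (1) to (2)–(4) are classical [EJ]. Converses and extensions to other rings are in [Be, BM, Em] for the projective and injective dimensions, in [MT, CET] for the flat dimension, and in [DE] for the dimension in (6).

The difficulty is to obtain *both* self-injective dimensions from a hypothesis on one side. The shortest arguments I know, such as those in [MT, Hu], embed a module of finite Gorenstein dimension in a module of finite flat dimension, or do the dual. This requires approximations of Auslander–Buchweitz type, which rest on closure properties of the Gorenstein classes. For these properties Huang cites Holm [Ho] and Šaroch–Šťovíček [SS]. He also uses an embedding criterion for self-injective dimension and two theorems comparing Gorenstein classes.

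### 1.3. What is new

The contribution lies in the proofs.

- For Theorem A we induct directly on the inequalities. The main observation is that **two applications of (ii) at level $n$ give (i) at level $n+1$**. This removes the horseshoe lemma and the $3\times3$ diagram. The Auslander–Bridger lemma is neither cited nor proved along the way, and direct sums never occur. Inducting on the level follows [St], and the pullback we use is the standard one.

- For Theorem B **one splitting argument, Lemma 1, gives all five converse implications**. It replaces the closure theorems, the approximations and the embedding criterion. It adapts a device familiar from work on finitistic dimensions; see [AR, Proposition 6.10] and [CELTW, §1]. The forward implication uses known arguments, which we credit and include in full.

## 2. Proof of Theorem A

For (2)$\Rightarrow$(1), take $a=c=0$ in (i) and $b=c=0$ in (ii).

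Assume (1). Put $\mathscr T_n=\{M: d(M)\le n\}$ for $n\ge0$, and $\mathscr T_{-1}=\{0\}$. By definition, for $n\ge0$, an object $M$ lies in $\mathscr T_n$ exactly when some epimorphism $T\to M$ with $T\in\mathscr T$ has kernel in $\mathscr T_{n-1}$.

The three inequalities amount to the following statements for all $n\ge0$, each concerning all exact sequences $0\to A\to B\to C\to0$:
$$
\begin{aligned}
(\mathrm{i}_n)&\qquad A\in\mathscr T_n,\ \ C\in\mathscr T_n&&\Longrightarrow\quad B\in\mathscr T_n,\\
(\mathrm{ii}_n)&\qquad B\in\mathscr T_n,\ \ C\in\mathscr T_{n+1}&&\Longrightarrow\quad A\in\mathscr T_n,\\
(\mathrm{iii}_n)&\qquad A\in\mathscr T_n,\ \ B\in\mathscr T_{n+1}&&\Longrightarrow\quad C\in\mathscr T_{n+1}.
\end{aligned}
$$
Statement $(\mathrm i_0)$ is closure under extensions, so the three implications below prove them all.

Given an epimorphism $T\to B$ with $T\in\mathscr T$, let $K$ be its kernel and let $L$ be the kernel of the composite $T\to C$. There are exact sequences
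$$0\to K\to L\to A\to0,\qquad 0\to L\to T\to C\to0.\tag{$*$}$$

**$(\mathrm i_n)\Rightarrow(\mathrm{iii}_n)$.** Choose $T\to B$ with $K\in\mathscr T_n$. Then $L\in\mathscr T_n$ by $(\mathrm i_n)$, so $C\in\mathscr T_{n+1}$.

**$(\mathrm i_n)\Rightarrow(\mathrm{ii}_n)$.** First suppose that $C\in\mathscr T$. Choose $T\to B$ with $K\in\mathscr T_{n-1}$. Then $L\in\mathscr T$ by (1), so $A\in\mathscr T_n$.

In general, choose an exact sequence $0\to N\to T'\to C\to0$ with $T'\in\mathscr T$ and $N\in\mathscr T_n$. The pullback $Z=B\times_CT'$ fits into exact sequences
$$0\to N\to Z\to B\to0,\qquad0\to A\to Z\to T'\to0.$$
The first gives $Z\in\mathscr T_n$ by $(\mathrm i_n)$. The second then gives $A\in\mathscr T_n$ by the case just treated.

**$(\mathrm{ii}_n)\Rightarrow(\mathrm i_{n+1})$.** Let $A,C\in\mathscr T_{n+1}$ and choose any epimorphism $T\to B$ with $T\in\mathscr T$. Applying $(\mathrm{ii}_n)$ to the second sequence in $(*)$ gives $L\in\mathscr T_n$. Applying it to the first gives $K\in\mathscr T_n$. Hence $B\in\mathscr T_{n+1}$.

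**The equalities.** These follow from the inequalities by arithmetic, which is also valid for infinite values.

- If $a<b$, then (i) and (iii) force $c=b$, and both are equalities.
- If $a>b$, then (ii) and (iii) force $c=a+1$, and both are equalities.
- If $a=b$, then $c\le a+1$ by (iii). So (ii) is an equality, and (i) is an equality if $c\ne a+1$.

In each case this gives every equality asserted in (2). $\qquad\blacksquare$

## 3. Proof of Theorem B

Throughout, $R$ is left and right Noetherian, and modules are left modules unless stated otherwise. Put
$$\ell=\operatorname{id}({}_RR),\qquad r=\operatorname{id}(R_R).$$

### 3.1. Definitions and textbook facts

Each of the five classes consists of the cycles (kernels of differentials) of doubly infinite exact complexes of the following kind.

| Class | Terms | The complex stays exact under |
|---|---|---|
| Gorenstein projective | projective | $\operatorname{Hom}(-,P)$ for all projective $P$ |
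| Gorenstein injective | injective | $\operatorname{Hom}(E,-)$ for all injective $E$ |
| Gorenstein flat | flat | $I\otimes_R-$ for all injective right modules $I$ |
| strongly Gorenstein flat | projective | $\operatorname{Hom}(-,F)$ for all flat $F$ |
| projectively coresolved Gorenstein flat | projective | $I\otimes_R-$ for all injective right modules $I$ |

In [Hu], the condition on one half of the complex is written equivalently as vanishing of Ext or Tor. Gorenstein injective dimension is defined by coresolutions, and the other four dimensions by resolutions.

**Character modules.** The functor $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ preserves and reflects exactness. For a module $M$, a right module $N$, a finitely generated module $X$ and a flat module $F$, we have
$$\operatorname{Ext}^i(M,N^+)\cong\operatorname{Tor}_i(N,M)^+,\tag{3.1}$$
$$\operatorname{Tor}_i(M^+,X)\cong\operatorname{Ext}^i(X,M)^+,\qquad
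\operatorname{Ext}^i(X,F)\cong\operatorname{Ext}^i(X,R)\otimes_RF.$$
The first isomorphism comes from adjunction. The other two follow by resolving $X$ by finitely generated free modules. Flat and injective dimensions can be tested against finitely generated modules, so
$$\operatorname{id}N^+=\operatorname{fd}N,\qquad
\operatorname{fd}M^+=\operatorname{id}M,\qquad
\operatorname{id}F\le\ell.\tag{3.2}$$
The same holds with the sides exchanged. In particular, $(-)^+$ takes flat modules to injective ones and injective modules to flat ones. The left module $D=(R_R)^+$ and the right module $D'=({}_RR)^+$ are therefore injective, and
$$\operatorname{fd}D=r,\qquad\operatorname{fd}D'=\ell.$$

**Dimension shifting.** Write $X\perp W$ if $\operatorname{Ext}^i(X,W)=0$ for all $i\ge1$. An exact sequence $0\to K\to X_{k-1}\to\cdots\to X_0\to M\to0$ with all $X_j\perp W$ gives
$$\operatorname{Ext}^i(K,W)\cong\operatorname{Ext}^{i+k}(M,W)\qquad(i\ge1).$$
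We use three immediate consequences, and the duals of the first two. In each, assume that all $X_j\perp W$.

- **(S1)** If $0\to X_n\to\cdots\to X_0\to M\to0$ is exact, then $\operatorname{Ext}^{n+1}(M,W)=0$.
- **(S2)** If $X_\bullet$ is a doubly infinite exact complex and $\operatorname{id}W<\infty$, then every cycle $G$ satisfies $G\perp W$ (take $k\ge\operatorname{id}W$). Hence $\operatorname{Hom}(X_\bullet,W)$ is exact.
- **(S3)** If $0\to W\to X_n\to\cdots\to X_0\to M\to0$ is exact and $\operatorname{Ext}^{n+1}(M,W)=0$, then $\operatorname{Ext}^1(X_n/W,W)=0$. Hence $X_n/W$ is a summand of $X_n$.

### 3.2. Passing from one side to the other

**Lemma 1.** *Suppose that $\ell<\infty$ and that there is an exact sequence*
$$0\to G_n\to\cdots\to G_0\to D\to0$$
*in which each $G_j$ is a cycle of a doubly infinite exact complex of flat modules. Then $r\le n$.*

*Proof.* Choose an exact sequence $0\to R_R\to I^0\to\cdots\to I^n\to C\to0$ with the $I^j$ injective. Its character dual is an exact sequence
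$$0\to W\to F_n\to\cdots\to F_0\to D\to0,$$
where $W=C^+$ and the $F_j$ are flat. By (3.1), $F\perp W$ for every flat module $F$. Moreover $\operatorname{id}W<\infty$, because $D$ is injective and $\operatorname{id}F_j\le\ell$.

Now (S2) gives $G_j\perp W$ for all $j$, so (S1) gives $\operatorname{Ext}^{n+1}(D,W)=0$. By (S3), $F_n/W$ is flat. Therefore $r=\operatorname{fd}D\le n$. $\qquad\blacksquare$

### 3.3. Each of (2)–(6) implies (1)

Assume (2), (4), (5) or (6). Put $V=R$ in cases (2) and (5), and $V=(D')^+$ in cases (4) and (6). In all four cases $\operatorname{id}V=\ell$.

Every module $G$ of the class in question satisfies $G\perp V$. Indeed, the left half of its defining complex is a projective or flat resolution of $G$. This shows that $\operatorname{Ext}^{\ge1}(G,R)=0$ in cases (2) and (5). In cases (4) and (6) it shows that $\operatorname{Tor}_{\ge1}(D',G)=0$, and (3.1) applies.

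By (S1), $\operatorname{Ext}^{n+1}(M,V)=0$ for all $M$, so $\ell\le n$. Lemma 1, applied to the resolution of $D$ supplied by the hypothesis, gives $r\le n$.

Now assume (3). Since $D$ is injective, $D\perp G$ for every Gorenstein injective $G$. The dual of (S1) gives $\operatorname{pd}D\le n$, so $r=\operatorname{fd}D\le n$. Take a Gorenstein injective coresolution of ${}_RR$ of length $n$. Its character dual is a resolution of $D'$ by cycles of exact complexes of flat right modules. Lemma 1 for $R^{op}$ gives $\ell\le n$.

### 3.4. Condition (1) implies (2)–(6)

Assume $\ell,r\le n$. By (3.2), flat modules have injective dimension at most $n$.

*Step 1: injective modules have projective dimension at most $n$* (Iwanaga [Iw]). Let $E$ be injective. Then $E^+$ is a flat right module, so $\operatorname{fd}E=\operatorname{id}E^+\le r\le n$. In an exact sequence
$$0\to W\to P_n\to\cdots\to P_0\to E\to0$$
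with the $P_j$ projective, $W$ is therefore flat. Thus $\operatorname{Ext}^{n+1}(E,W)=0$, and $P_n/W$ is projective by (S3).

*Step 2: the last column of the table is automatic.* Let $X_\bullet$ be an exact complex of projectives. By (S2), $\operatorname{Hom}(X_\bullet,F)$ is exact for every flat $F$. Taking $F=I^+$ shows that $I\otimes_RX_\bullet$ is exact for every injective right module $I$. So the cycles of $X_\bullet$ belong to all four classes in (2), (4), (5) and (6). By Step 1 and the dual of (S2), the cycles of any exact complex of injectives are Gorenstein injective.

*Step 3: constructing the complexes* (as in [GG, MT, Em]). Given $M=M^0$, choose exact sequences
$$0\to M^j\to E^j\to M^{j+1}\to0\qquad(j\ge0)$$
with $E^j$ injective. Fix a projective resolution of each $M^j$, and let $G^j$ be its $n$th syzygy. The horseshoe lemma gives exact sequences
$$0\to G^j\to Q^j\to G^{j+1}\to0,$$
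where $Q^j$ is an $n$th syzygy of $E^j$. Each $Q^j$ is projective by Step 1. Splicing these sequences with a projective resolution of $G^0$ exhibits $G^0$ as a cycle of an exact complex of projectives. Since $G^0$ is an $n$th syzygy of $M$, and projective modules belong to all four classes, Step 2 gives (2), (4), (5) and (6).

Projective modules have injective dimension at most $n$, so the dual construction also applies. It exhibits an $n$th cosyzygy of $M$ as a cycle of an exact complex of injectives, and Step 2 gives (3).

Finally, (1) is unchanged when $R$ is replaced by $R^{op}$. It is therefore also equivalent to each of the right-module conditions. $\qquad\blacksquare$

**Remark.** In [Hu, §4.2], the definition of $n$-Gorenstein is written as $\ell=r\le n$. This is the same condition, because $\ell=r$ whenever both are finite (Zaks [Za]). To see this, suppose that $0<r<\infty$. Choose a right module $N$ with $\operatorname{Tor}_r(N,D)\ne0$ and embed it in an injective module $I$. Since $\operatorname{Tor}_{r+1}(I/N,D)=0$, we get $\operatorname{Tor}_r(I,D)\ne0$. Hence $r\le\operatorname{fd}I=\operatorname{id}I^+\le\ell$. The reverse inequality is symmetric.
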